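\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\A}{{\cal A}}
\newcommand{\av}[1]{\Big\langle #1 \Big\rangle}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf Two-Photon Decay of Pionium at Next-to-Leading Order\\
and Pion Polarizability}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
We derive the two-photon width of every $S$-state of pionium at
next-to-leading order in isospin breaking. The required correction to the
annihilation amplitude is evaluated at one loop in chiral perturbation
theory, where it contains no unknown constants. The ground state width
increases by $(0.9\pm0.3)\%$, which mimics a shift of about
$10^{-4}\,\mbox{fm}^3$ in the polarizability difference
$\alpha_\pi-\beta_\pi$. A sum rule, valid to all orders in the chiral
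expansion, connects the decay amplitude to $\alpha_\pi-\beta_\pi$. It
involves only the physical region of $\gamma\gamma\to\pi^+\pi^-$ and a
remainder that unitarity bounds by $2(\alpha_\pi+\beta_\pi)$. We also show
that, at leading order, the endpoint of the Dalitz decay can normalize the
two-photon rate without knowledge of the $\pi\pi$-scattering lengths.
\end{abstract}
\vfill
\end{titlepage}

The polarizabilities $\alpha_\pi$ and $\beta_\pi$ measure how strongly a
charged pion is deformed by electric and magnetic fields \cite{HoS14}. Chiral
symmetry ties them to radiative pion decay, so they probe our understanding
of QCD at low energies. At two loops, Chiral Perturbation Theory (ChPT) gives
$\alpha_\pi-\beta_\pi=5.7\pm1.0$ and, less reliably,
$\alpha_\pi+\beta_\pi=0.16$ \cite{Bue96,GIS06}.\footnote{Polarizabilities are
quoted in $10^{-4}\,\mbox{fm}^3$. We write $m=139.57$~MeV and
$m_0=134.98$~MeV for the charged and neutral pion masses,
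$\Delta=m^2-m_0^2$, $F=92.4$~MeV for the pion decay constant, and
$\alpha=e^2/4\pi$. In our formulae, polarizabilities and scattering lengths
refer to isospin symmetric QCD with pion mass $m$.}

The experimental situation is less clear. Primakoff scattering at COMPASS
gave $\alpha_\pi-\beta_\pi=4.0\pm1.2\pm1.4$ under the assumption
$\alpha_\pi=-\beta_\pi$ \cite{COM15}, whereas radiative photoproduction at
Mainz gave $11.6\pm1.5\pm3.0\pm0.5$ \cite{MAMI05}. Further constraints come
from dispersive analyses of $\gamma\gamma\to\pi\pi$ \cite{PDS08,disp}.

Hammer and Ng suggested the two-photon decay of pionium as an independent
source of information \cite{HaN99}. For the ground state they found
\beq
\label{HN}
\Gamma=\frac{m\alpha^5}{4}
\left[1+\frac{m^3}{\alpha}(\alpha_\pi-\beta_\pi)\right]^2 .
\eeq
They noted that the pion loop adds $0.042$ to the bracket, and they left the
radiative and bound state corrections open. Gasser, Lyubovitskij, and
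Rusetsky later replaced the bracket by the full QCD amplitude at threshold,
and stressed that this amplitude is not given by the polarizabilities alone
(Sec.~8.4 of Ref.~\cite{GLR08}). If $\alpha$ and $(m_u-m_d)^2$ are counted as
order $\delta$, their formula holds at the leading order $\delta^5$. To our
knowledge it is the most accurate one available. By contrast, the decay into
$\pi^0\pi^0$ is known at next-to-leading order \cite{GLRG01,Sch04}.

One unit of $\alpha_\pi-\beta_\pi$ changes the two-photon width by only
$0.9\%$, so corrections of relative order $\alpha$ cannot be ignored. In this
note we obtain the width through order $\delta^6$ for all $S$-states. We also
replace the approximate relation to the polarizabilities in Eq.~(\ref{HN}) by
a sum rule with a bounded remainder. The two results are combined in
Eq.~(\ref{main}). We rely on the nonrelativistic effective theory of hadronic
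atoms and, for the sum rule, on the usual analyticity of scattering
amplitudes.

Our starting point is the reaction
\beq
\pi^+(p_1)+\pi^-(p_2)\to\gamma(q_1,\epsilon_1)+\gamma(q_2,\epsilon_2)
\eeq
at order $e^2$ in isospin symmetric QCD, with $s=(p_1+p_2)^2$,
$t=(p_1-q_1)^2$, and $u=(p_1-q_2)^2$. An $S$-state decays into photons of
equal helicity. Up to a conventional phase, the corresponding amplitude is
\cite{GIS06}
\beq
\label{Mpp}
{\cal M}=\frac{e^2 s}{2}\left[\frac{4m^2}{(m^2-t)(m^2-u)}+H(s,t,u)\right].
\eeq
The function $H$ is symmetric in $t$ and $u$, and has neither pion poles nor
kinematic singularities. The polarizabilities are defined at the Compton
threshold,
\beq
\label{poldef}
H(0,m^2,m^2)=\frac{m}{\alpha}(\alpha_\pi-\beta_\pi)\;,
\eeq
while pions at rest annihilate with the amplitude
\beq
{\cal M}=2e^2(1+h)\;,\qquad h=m^2H(4m^2,-m^2,-m^2)\;.
\eeq

Both points lie on the curve $tu=m^4$, which also underlies the backward sum
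rule of Bernab\'eu, Ericson, Ferro Fontan, and Tarrach \cite{BEFT} (for the
pion, see Ref.~\cite{PDS08}). On this curve $H$ is a function of $s$ alone,
with two cuts. The cut $s\ge4m^2$ is the physical region of
$\gamma\gamma\to\pi^+\pi^-$ in the forward direction. The cut $s\le-9m^2/4$
describes backward Compton scattering at energy $W\ge 2m$, with
\beq
\label{left}
t=W^2\;,\qquad s=-\frac{(W^2-m^2)^2}{W^2}\;,\qquad
\frac{|ds|}{s(s-4m^2)}=\frac{dW^2}{W^4-m^4}\;.
\eeq
As in Ref.~\cite{BEFT}, we take $H(s)$ to be analytic away from the cuts. At
infinity we need only $H(s)/s\to0$, which is weaker by one power of $s$ than
the condition for the unsubtracted sum rule. Cauchy's theorem gives
\beq
\label{cauchy}
H(4m^2)-H(0)=\frac{4m^2}{\pi}
\left(\int_{-\infty}^{-9m^2/4}+\int_{4m^2}^\infty\right)
\frac{\im H(s)\,ds}{s(s-4m^2)}\;.
\eeq
The second integral converges at threshold because $\im H$ vanishes there
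like the pion velocity $v=\sqrt{1-4m^2/s}$.

The contribution $H_L$ of the left cut can be bounded without a model. By
unitarity, the absorptive part of the Compton amplitude between the
$\gamma\pi$ states $i$ and $f$ is a scalar product,
\beq
\mbox{Abs}\,{\cal M}_{fi}=\frac12\sum_X(2\pi)^4\delta^4(p_X-p_i)\,
{\cal M}^*_{Xf}\,{\cal M}_{Xi}\;.
\eeq
Both diagonal elements equal $(W^2-m^2)\,\sigma(W)$, since the total
photoabsorption cross section $\sigma$ of a pion does not depend on the
direction or helicity of the photon. The Cauchy--Schwarz inequality implies
$|\mbox{Abs}\,{\cal M}_{fi}|\le(W^2-m^2)\,\sigma$. With Eqs.~(\ref{Mpp},
\ref{left}) this becomes $|\im H|\le 2W^2\sigma/[e^2(W^2-m^2)]$, and hence
\beq
\label{bound}
|H_L|\le\frac{2m^2}{\pi^2\alpha}\int_{4m^2}^\infty
\frac{\sigma\,dW^2}{(W^2-m^2)^2}\,\frac{W^2}{W^2+m^2}
\le\frac{2m}{\alpha}(\alpha_\pi+\beta_\pi)\;.
\eeq
The last step uses Baldin's sum rule \cite{Bal60},
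$\alpha_\pi+\beta_\pi=(m/\pi^2)\int\sigma\,dW^2/(W^2-m^2)^2$. Equations
(\ref{poldef}, \ref{cauchy}, \ref{bound}) yield
\beq
\label{sumrule}
h=\frac{m^3}{\alpha}\Big[\alpha_\pi-\beta_\pi
+2\theta\,(\alpha_\pi+\beta_\pi)\Big]+I\;,\qquad |\theta|\le1\;,
\eeq
where
\beq
\label{Idef}
I=\frac{2m^2}{\pi}\int_0^1\frac{dv}{v}\,\im H
\eeq
runs over the physical region of $\gamma\gamma\to\pi^+\pi^-$. No chiral
expansion has been made. For $\alpha_\pi+\beta_\pi\approx0.2$, the entire
Compton cut, including all resonances, can shift the extracted
$\alpha_\pi-\beta_\pi$ by at most $0.4$.

There are two simple checks. First, the exchange of a vector meson of mass
$m_V$ gives $H\propto t/(m_V^2-t)+u/(m_V^2-u)$ and a purely magnetic
polarizability. Evaluating it at the two thresholds, we find
$\theta=m_V^2/(m_V^2+m^2)$. This saturates the first inequality in
Eq.~(\ref{bound}) and shows that the factor 2 cannot be lowered in general.
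Second, let $L=\ln[(1+v)/(1-v)]$. The $S$-wave projection of the pole term in
the bracket of Eq.~(\ref{Mpp}) is $8m^2L/(s^2v)$. Rescattering with an
$S$-wave $\pi^+\pi^-$ amplitude $T$ therefore gives, to first order,
\beq
\label{unit}
\im H=\frac{v}{16\pi}\,T\,\frac{8m^2L}{s^2v}\;.
\eeq
With $T=s/2F^2$ and $\int_0^1dv\,(1-v^2)L/v=\pi^2/4-1$, we recover the known
one-loop value \cite{BiC88,HaN99},
\beq
\label{I1}
I^{(1)}=\frac{m^2}{8\pi^2F^2}\left(\frac{\pi^2}{4}-1\right)=0.0424\;.
\eeq

We now include isospin breaking and treat the bound state. We use the
effective theory of Refs.~\cite{GLRG01,EiS00a} in coordinate space, where it
reduces to a boundary condition of the kind used by Trueman \cite{Tru61}.
Relativistic corrections and soft transverse photons do not contribute at
relative order $\delta$ \cite{GLRG01}. For $r>0$, the radial function
$\chi=r\Psi$ of a pair with relative momentum $p$ then obeys
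\beq
\label{schr}
-\chi''-\frac{2p_B}{r}\chi=p^2\chi\;,\qquad p_B=\frac{m\alpha}{2}\;.
\eeq
Near the origin, every solution has the form
\beq
\chi(r)=\chi(0)\Big[1-2p_Br\,(\ln mr+\gamma_E-1)\Big]+w\,r
+{\cal O}(r^2\ln r)\;,
\eeq
where $\gamma_E$ is Euler's constant. The coefficient $w$ takes the place of
the wave function at the origin. The short-distance physics is contained in
two constants $a$ and $\A$,
\beq
\label{bc}
\chi(0)=a\,w\;,\qquad {\cal M}=2e^2\A\,w\;.
\eeq
In the isospin limit, $\A=1+h$ and $ma=(2a_0^0+a_0^2)/3$, where $a_0^I$ is
the $S$-wave $\pi\pi$-scattering length with isospin $I$ in units of $1/m$.
The open $\pi^0\pi^0$ channel makes $a$ and $\A$ complex. They are power
series in $ip^*$ with real coefficients, where $p^*=\sqrt{\Delta+p^2}$ is the
momentum of the neutral pions. Thus $\re a$ and $|\A|$ contain no terms of
order $\delta^{1/2}$, and their energy dependence is of relative order
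$p^2/m^2\sim\alpha^2$.

The outgoing or decaying solution of Eq.~(\ref{schr}) with $\chi(0)=1$ is the
Whittaker function $\chi_p=\Gamma(1-\nu)W_{\nu,1/2}(-2ipr)$, with
$\nu=ip_B/p$. Its coefficient $w$ is
\beq
\Lambda=-2p_B\left[\ln\frac{\alpha}{\nu}+\psi(1-\nu)+\gamma_E
+\frac{1}{2\nu}\right],
\eeq
where $\psi$ is the digamma function. A scattering state is the regular
Coulomb wave plus $\chi(0)\chi_p$. Dropping the Coulomb phase, we have
$w=C+aw\Lambda$ with $C^2=(2\pi p_B/p)/(1-e^{-2\pi p_B/p})$. We expand to
first order in $\alpha$ and then around $p=0$,
\beq
\label{match}
{\cal M}=\frac{2e^2\A\,C}{1-a\Lambda}
=2e^2\A\left[1+\frac{\pi\alpha m}{4p}
-\alpha ma\left(\ln\frac{2p}{m}-\frac{3\pi i}{4}\right)+\ldots\right].
\eeq
This equation specifies how $\A$ is read off from the relativistic amplitude
at any order of ChPT.

The bound states are the solutions of $a\Lambda=1$. For the $nS$ level we put
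$\nu=n+\zeta$. From $\psi(1-\nu)=\psi(\nu)+\pi\cot\pi\nu$ we get
\beq
\Lambda=-2p_B\left[\frac1\zeta+b_n+{\cal O}(\zeta)\right],\qquad
b_n=\ln\frac{\alpha}{n}+\psi(n)+\gamma_E+\frac1{2n}\;,
\eeq
so that $\zeta=-2p_Ba\,(1-2p_Ba\,b_n+\ldots)$. To find the norm, we multiply
Eq.~(\ref{schr}) by $\chi_p^*$, take the imaginary part, and integrate. Since
$p^2=-p_B^2/\nu^2$,
\beq
\int_0^\infty|\chi_p|^2dr=\frac{\im\Lambda}{\im p^2}
=\frac{(n+\re\zeta)^3}{p_B|\zeta|^2}\left[1+{\cal O}(|\zeta|^2)\right].
\eeq
The function $\chi_p$ has $w=1/a$. For the normalized state we thus obtain
\beq
\label{wn}
|w|^2=\frac{p_B|\zeta|^2}{4\pi|a|^2(n+\re\zeta)^3}
=\frac{p_B^3}{\pi n^3}
\left[1-4p_B\,\re a\left(b_n-\frac{3}{2n}\right)+\ldots\right].
\eeq
At our accuracy the bracket is $1+K_n$, with
\beq
K_n=-\frac{2\alpha}{3}(2a_0^0+a_0^2)
\left[\ln\frac{\alpha}{n}+\psi(n)+\gamma_E-\frac1n\right].
\eeq
The same term occurs in the $\pi^0\pi^0$ width \cite{GLRG01,Sch04}, as it
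must.

Because $p_B$ is close to the electron mass, electron vacuum polarization
also acts as a correction of order $\alpha$. It adds
$V_n=2\,\delta\Psi_n(0)/\Psi_n(0)$ to the bracket in Eq.~(\ref{wn}), where
$\delta\Psi_n$ is the first-order change of the Coulomb wave function in the
Uehling potential. For the ground state, $V_1=0.31\%$ \cite{EiS00b,Sch04}.
Summing over the two helicity states and integrating over phase space gives
\beq
\label{master}
\Gamma_n=\frac{2\pi\alpha^2}{m^2}|\A|^2|w|^2
=\frac{m\alpha^5}{4n^3}\,|\A|^2\,(1+K_n+V_n)\;.
\eeq

It remains to find the correction $\eta={\cal O}(\delta)$ in
$|\A|=1+h+\eta$. We calculate it at one loop in ChPT with virtual photons
\cite{KnU98}. The two-pion terms of the electromagnetic counterterms have at
most two covariant derivatives. They only renormalize the pion mass and
field, and so drop out. What is left are the photon loops of scalar QED and
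the mass difference in the pion loops.

In the photon loops, the region of nonrelativistic momenta produces the
Coulomb phase and the $1/p$ term of Eq.~(\ref{match}). The contribution to
$\A$ is obtained by putting the pions at rest before integrating in $d$
dimensions \cite{BeS98}. We set $m=1$, $p_1=p_2=P$, and $Q=P-q_1$, so that
$P\cdot Q=0$ and $Q^2=-1$. We choose $\epsilon_{1,2}$ orthogonal to $P$ and
$Q$. Every graph with a one-photon vertex outside the loop then vanishes.
Inside the loop, $(\epsilon_1\cdot l)(\epsilon_2\cdot l)$ can be replaced by
$X\,\epsilon_1\cdot\epsilon_2$, where $X=l_\perp^2/(d-2)$ and $l_\perp^2$ is
the Minkowski square of the part of $l$ orthogonal to $P$ and $Q$. We define
\beq
D_0=l^2\;,\quad D_{1,2}=l^2\pm2l\cdot P\;,\quad D_3=(l+Q)^2-1\;,\quad
\langle f\rangle=\int\frac{d^dl}{i\pi^{d/2}}\,f\;.
\eeq
In Feynman gauge, the ultraviolet and infrared poles of the on-shell wave
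function renormalization cancel without leaving a finite part. The remaining
graphs multiply the tree amplitude by $1+\alpha B/4\pi$, where
\begin{align}
B={}&\av{\frac{l^2-4}{D_0D_1D_2}}-4\av{\frac{(l^2-4)X}{D_0D_1D_2D_3}}
\nonumber\\
&+4\av{\frac{X}{D_0D_3}\Big(\frac1{D_1}+\frac1{D_2}\Big)}
-4\av{\frac1{D_0D_3}}\;.
\end{align}
The first term is photon exchange across the seagull vertex, and the second
comes from the boxes. In the third and fourth, one or both ends of the
virtual photon share a seagull vertex with a real photon. Using
$D_1+D_2=2D_0$ and the symmetry $l\cdot P\to-l\cdot P$, we find
\begin{align}
\label{B}
B={}&\av{\frac1{D_0D_1}}-4\av{\frac1{D_0^2D_1}}-4\av{\frac1{D_0D_3}}
\nonumber\\
&+4\av{\frac{X}{D_0D_1D_3}}+16\av{\frac{X}{D_0^2D_1D_3}}\;.
\end{align}
With $N=\Gamma(2-d/2)$, the first three integrals are $N+2$, $1-N/2$, and
$N+2-2\ln2$. In the last two, we give $D_1$ and $D_3$ the Feynman parameters
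$\rho(1-z)$ and $\rho z$. The combined denominator is $l^2-S$, with
$S=\rho\,[\rho+2z(1-\rho)]$. Integrating over $z$ and substituting
$v=1-\rho$, we get
\begin{align}
\av{\frac{X}{D_0D_1D_3}}
&=\frac N4-\frac12\int_0^1\!\rho\,d\rho\int_0^1\! dz\,\ln S\nonumber\\
&=\frac N4+\frac38-\frac14\int_0^1dv\,(1-v)
\left[\frac Lv+\ln(1-v^2)\right]\nonumber\\
&=\frac N4+\frac34-\frac{\pi^2}{16}\;,\\
\av{\frac{X}{D_0^2D_1D_3}}
&=-\frac12\int_0^1\!\rho\,d\rho\int_0^1\! dz\,\frac{1-\rho}{S}
=-\frac14\int_0^1dv\,L=-\frac{\ln2}{2}\;.
\end{align}
The poles and the terms with $\ln 2$ cancel in Eq.~(\ref{B}), and
$B=-7-\pi^2/4$. This agrees with the abelian part of the QCD correction to
stoponium annihilation found by Martin and Younkin
\cite{MaY09}.\footnote{The comparison is with the term
$-(7/2+\pi^2/8)\,C_F\,\alpha_S/\pi$ in their Eq.~(2.14), without the quartic
scalar coupling. Their two-photon formula (2.18) has a different constant in
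the arXiv version we used. That constant results from their tables if the
graphs labelled i through l2 are omitted, although these graphs have an
abelian part. Photon loops in pion Compton scattering were calculated in
Ref.~\cite{KaF08}.}

For the pion loops we use the parametrization
$U=\sqrt{1-\vec\pi^2/F^2}+i\vec\tau\cdot\vec\pi/F$ of the chiral field. The
electromagnetic operator of lowest order is then a pure mass term for the
charged pions, and the four-pion interaction is
$[(\partial_\mu\vec\pi^2)^2-m_0^2(\vec\pi^2)^2]/8F^2$. Neutral pions appear
only in tadpoles, which are absorbed in $m$. Since $m_0^2=m^2-\Delta$, the
only change from the isospin limit is an additional constant $\pi^+\pi^-$
amplitude $T=2\Delta/F^2$. Kaiser studied this effect in Compton scattering
\cite{Kai11}. The loop with a constant vertex is finite, and its contribution
to $H$ depends only on $s$ and vanishes at infinity. By Eq.~(\ref{unit}), it
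changes $\A$ by
\beq
\frac{m^2}{\pi}\int_{4m^2}^\infty\frac{ds}{s-4m^2}\,
\frac{\Delta\,m^2L}{\pi F^2s^2}=\frac{\Delta}{m^2}\,I^{(1)}\;.
\eeq
The complete one-loop correction is therefore
\beq
\label{eta}
\eta=-\frac{\alpha}{4\pi}\left(7+\frac{\pi^2}{4}\right)
+\frac{\Delta}{8\pi^2F^2}\left(\frac{\pi^2}{4}-1\right)
=(-5.50+2.75)\cdot10^{-3}\;.
\eeq

Inserting Eq.~(\ref{sumrule}) into Eq.~(\ref{master}), we arrive at our main
result,
\begin{align}
\label{main}
\Gamma(nS\to\gamma\gamma)={}&\frac{m\alpha^5}{4n^3}\,(1+K_n+V_n)\nonumber\\
&\times\left\{1+\frac{m^3}{\alpha}\Big[\alpha_\pi-\beta_\pi
+2\theta\,(\alpha_\pi+\beta_\pi)\Big]+I+\eta\right\}^2 ,
\end{align}
with $|\theta|\le1$. The neglected terms are of relative order $\delta^2$, up
to logarithms. The chiral expansion enters only when the value (\ref{eta}) is
used for $\eta$.

For numerical purposes we take $a_0^0=0.220$ and $a_0^2=-0.0444$
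\cite{CGL01}, together with the two-loop value $h=0.0880$ from Table~4 of
Ref.~\cite{GIS06}. Then
\begin{align}
\label{num}
\Gamma(1S\to\gamma\gamma)&=0.722\,\mbox{meV}\cdot(1+h)^2\,
[1-0.0051+0.0114+0.0031]\nonumber\\
&=0.863\,\mbox{meV}\;,
\end{align}
where the three corrections come from $\eta$, $K_1$, and $V_1$. They add up
to $0.94\%$. Since $m^3/\alpha=4.85\cdot10^{-3}$ per unit of polarizability,
a leading-order analysis at fixed $I$ would overestimate
$\alpha_\pi-\beta_\pi$ by about one unit. This is as large as the whole
uncertainty of the ChPT prediction.

Higher chiral orders can only be estimated. In Ref.~\cite{GIS06}, the
two-loop terms raise $h-m^2H(0)$ by about $40\%$, from $0.042$ to $0.060$. We
allow for the same relative change in the second term of Eq.~(\ref{eta}), and
for mixed photon and pion loops of size $\alpha ma\approx10^{-3}$. This gives
an uncertainty of $1.5\cdot10^{-3}$ in $\eta$, and a total isospin breaking
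correction of $(0.9\pm0.3)\%$. The same pattern suggests a three-loop term of
about $0.008$ in $h$, or $1.5\%$ in the width. An extraction of the
polarizabilities should therefore take $I$ from an amplitude analysis of
$\gamma\gamma\to\pi\pi$, through Eq.~(\ref{Idef}). An accuracy of $8\%$ in
$I$ corresponds to one unit of $\alpha_\pi-\beta_\pi$. We have not performed
such an analysis.

The dominant decay into $\pi^0\pi^0$ is also proportional to $|w|^2$, so
$K_n$ and $V_n$ cancel in the ratio of the two widths. In our notation,
Eqs.~(23, 28) of Ref.~\cite{Sch04} read
\begin{align}
\Gamma(nS\to\pi^0\pi^0)={}&\frac{2\alpha^3p_n^*}{9n^3}\,
(a_0^0-a_0^2+\epsilon_\pi)^2\nonumber\\
&\times\left[1+\frac{\Delta}{9m_0^2}(a_0^0+2a_0^2)^2+K_n+V_n\right],
\end{align}
with $p_n^*=(\Delta-p_B^2/n^2)^{1/2}$ and
$\epsilon_\pi=(0.61\pm0.16)\cdot10^{-2}$ \cite{GLRG01}. At next-to-leading
order the ratio is thus
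\beq
\label{ratio}
\frac{\Gamma(nS\to\gamma\gamma)}{\Gamma(nS\to\pi^0\pi^0)}
=\frac{9\alpha^2m}{8p_n^*}
\left(\frac{1+h+\eta}{a_0^0-a_0^2+\epsilon_\pi}\right)^2
\left[1-\frac{\Delta}{9m_0^2}(a_0^0+2a_0^2)^2\right].
\eeq
It varies with $n$ by only one part in $10^4$, so the populations of the
$S$-levels need not be known. For $h=0.088$ and $a_0^0-a_0^2=0.265\pm0.004$
\cite{CGL01}, it equals $(3.77\pm0.12)\cdot10^{-3}$. The error shown is that
of the denominator, and it corresponds to $\pm3.6$ in $\alpha_\pi-\beta_\pi$.
To reach $\pm1$, one would need the $\pi^0\pi^0$ amplitude to $0.45\%$ or the
lifetime to $0.9\%$.

The Dalitz decay into $\gamma e^+e^-$ offers a normalization that avoids this
requirement. We discuss it at leading order in $\alpha$. Let $4m^2x$ be the
squared mass of the lepton pair, and $x_e=m_e^2/m^2$. As the atom has spin
zero, the virtual photon is transverse, and there is a single amplitude
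$2e^2\A(x)\,w$ with $\A(0)=1+h$. The spectrum has the Kroll--Wada form
\cite{KrW55},
\beq
\label{dalitz}
\frac{1}{\Gamma(nS\to\gamma\gamma)}\frac{d\Gamma}{dx}
=\frac{2\alpha}{3\pi}\,\frac{1-x}{x}\sqrt{1-\frac{x_e}{x}}
\left(1+\frac{x_e}{2x}\right)\left|\frac{\A(x)}{1+h}\right|^2 .
\eeq

For $\alpha^2\ll1-x\ll1$, the real photon has the small energy
$\omega=m(1-x)$, and the multipole expansion applies as it does for
orthopositronium \cite{soft}. The photon is emitted in an electric dipole
transition. This leaves a virtual $P$-wave pair with momentum $i\kappa$,
where $\kappa^2=m\omega$. The pair annihilates through the vector form factor
$F_V(4m^2)$ of the pion. The relevant distances $r\sim1/\kappa$ lie between
$1/m$ and $1/p_B$, where $\Psi=w\,(1+a/r)$. Hence $\A(x)/F_V(4m^2)$ is
proportional to
\beq
-\kappa^2\int_0^\infty dr\,r^3\left(1+\frac ar\right)
\frac{d}{dr}\frac{e^{-\kappa r}}{r}=3+2a\kappa\;.
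\eeq
The constant of proportionality is fixed by pointlike pions, for which $a=0$,
$F_V=1$, and the seagull graph gives $\A(x)=1$. It follows that
\beq
\label{endpoint}
\A(x)=F_V(4m^2)\left[1+\frac29(2a_0^0+a_0^2)\sqrt{1-x}
+{\cal O}\Big(1-x,\frac{\alpha}{\sqrt{1-x}}\Big)\right].
\eeq
The terms of order $1-x$ come from retardation and from distances
$r\sim1/m$, and they include the polarizabilities. The other neglected terms
are Coulomb corrections of order $p_B/\kappa$.

The last factor in Eq.~(\ref{dalitz}) therefore extrapolates to
$F_V(4m^2)^2/(1+h)^2$ at $x=1$. Since $F_V$ is accurately known, this
determines $h$ without reference to the scattering lengths, the lifetime, or
the wave function. The price is a small rate: for pointlike pions, the region
$x>1/2$ amounts to $(2\alpha/3\pi)(\ln2-1/2)=3\cdot10^{-4}$ of the two-photon
width. A determination at the percent level would also require the radiative
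corrections to Eq.~(\ref{dalitz}), which we have not calculated.

In summary, Eq.~(\ref{main}) gives the two-photon width of all $S$-states of
pionium at next-to-leading order in isospin breaking, the same accuracy as is
available for the $\pi^0\pi^0$ mode. The new terms are equivalent to about a
fifth of the predicted $\alpha_\pi-\beta_\pi$. The sum rule (\ref{sumrule})
relates the decay to the polarizabilities without a chiral expansion or a
model for the Compton cut. The main theoretical tasks that remain are the
evaluation of $I$ from $\gamma\gamma\to\pi\pi$ amplitudes and the two-loop
calculation of $\eta$.

\end{document}
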